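# Assortative matching without signals: an exact threshold for the long-run stability of cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper treats Sobkowicz's model of the one-shot Prisoner's Dilemma with partner refusal, in which strategy, signaling and costly recognition evolve together. Simulations of that model showed cooperation collapsing under camouflaged Defectors and left open whether its cooperative phases are stable or only metastable. We answer this for Moran dynamics on the continuum of traits. With rare mutations, cheap camouflage and moderate signaling cost, there is an explicit critical cost of recognition. Above it, Cooperators hold the population for a fraction $O(1/N)$ of the time. Below it, they hold it for all but an exponentially small fraction. For small enough recognition cost we also prove that nearly full cooperation prevails at every fixed small mutation rate, for any temptation and even with free camouflage. The successful Cooperators do not signal. They must stay vigilant to find one another, and this keeps the Defectors out.

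## 1. Formulation of the problem

Our aim is to decide when the choice of partners makes cooperation last, if recognition must be paid for and Defectors can disguise themselves. The model is due to Sobkowicz [1], who built on Frank [2] and Bergstrom [3]. He analysed it with signaling and recognition frozen, and simulated it with these traits evolving. Cooperators dominated when recognition was cheap. In other runs they dominated for a long time, economized on recognition, and were then replaced by Defectors who never lost control. Finite runs cannot tell whether the first outcome is merely a slow version of the second.

Other work gives reasons to expect collapse. Signals stay honest when faking them costs more than it gains [4], but cheap signals attract mimics [5]. Wiseman and Yilankaya [6] proved that cooperation based on such signals still occurs a positive fraction of the time. Recent simulations with costly signals find partial cooperation in the well-mixed Prisoner's Dilemma [7]. Costly choosiness is known to depend on continuing variation among partners [8]. The analytical results of Priklopil, Chatterjee and Nowak [9] and of Kroumi [10] take the quality of recognition as given.

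Here recognition evolves and has a price, camouflage is cheap, and agents have no memory or spatial structure. We prove that the long-run share of cooperation can nevertheless tend to one, and for rare mutations we locate the transition exactly. We know of no earlier result of this kind.

### 1.1. Notation and rules of the encounter

There are $N$ agents. Each carries a trait $\theta$, which is either a Cooperator $C(u,r)$ or a Defector $D(u,r)$. The number $u\in[0,1]$ measures how hard the agent is to read; the signal strength of [1] is $1-u$. The number $r\le1$ measures how prone the agent is to error. Agent $i$ identifies the strategy of agent $j$ correctly with probability $1-r_iu_j$, and the two appraisals in an encounter are independent.

A Cooperator consents to a match exactly when it takes the partner for a Cooperator. A Defector always consents. Without mutual consent both agents stay single, as in the "singles allowed" model of [1].

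We measure all payoffs and costs in units of the reward for mutual cooperation, so $R=1$. In a mixed match the Defector receives $T>1$ and the Cooperator $S<0$. Single agents and pairs of Defectors receive $0$.

### 1.2. Costs

As in [1], recognition costs $k(r)=\rho(1/r-1)$, and the total cost per encounter is

$$\ell(C(u,r))=\sigma(1-u)+k(r),\qquad \ell(D(u,r))=\kappa u+k(r).$$

Here $\rho,\sigma>0$. In [1] the camouflage cost is $\kappa=f\sigma$ with $f\ge1$; we allow any $\kappa\ge0$.

We exclude traits whose recognition alone costs more than the full reward. Thus $r\ge r_0=\rho/(1+\rho)$, and the trait space is compact.

### 1.3. Payoffs and population dynamics

Let $\theta$ have coordinates $(u,r)$ and $\theta'$ have coordinates $(u',r')$. The expected payoff of $\theta$ against $\theta'$ is

$$
a(\theta,\theta')=-\ell(\theta)+
\begin{cases}
(1-ru')(1-r'u)& C\text{ against }C,\\
S\,ru'& C\text{ against }D,\\
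T\,r'u& D\text{ against }C,\\
0& D\text{ against }D.
\end{cases}
$$

In a population with empirical distribution $p$, the payoff is $\pi(\theta)=\int a(\theta,\theta')\,p(d\theta')$.

In place of the rank-based breeding of [1] we use the Moran process with exponential fitness [11]. Each agent reproduces at rate $w=e^{\omega\pi}$, where $\omega>0$ is arbitrary, and its offspring replaces a uniformly chosen agent. Each agent also mutates at rate $\mu$ to a trait drawn from the uniform law $\nu$.

Rare mutations are described by the usual **substitution chain** [12, 13]. Its state is a single resident trait $\theta$. At each step a mutant $\theta'$ is drawn from $\nu$, and it replaces the resident with its fixation probability $\varphi(\theta,\theta')$.

For fixed $N$ both processes satisfy Doeblin's condition, so each has a unique stationary law.

### 1.4. Results of the analysis

For the exact threshold we assume

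$$S=1-T,\qquad \sigma\le\tfrac14,\qquad T-\kappa>1-\sigma. \tag{1}$$

The first condition is the payoff relation of [1]. The last says that camouflage pays against signaling Cooperators who spend nothing on recognition, so the handicap mechanism of [4] fails.

Put

$$h(r)=r(1-r)+\frac{r^3}{2(2-r)}.$$

This function increases on $[0,1]$, because

$$2(2-r)^2h'(r)=(2-3r)^2(2-r)+r(4-6r+3r^2)>0.$$

Define

$$r_c=\max\{r\in[0,1]:\ h(r)\le\sigma,\ \ Tr-(1-r)^3\le\kappa\},\qquad \rho_c=r_c^2(1-r_c). \tag{2}$$

Since $h(3/8)=417/1664>1/4$, we have $0<r_c<3/8$.

For $\rho<\rho_c$, let $r_*$ be the unique root of $r^2(1-r)=\rho$ in $(0,r_c)$. It satisfies both inequalities in (2) strictly. We call $Q=C(1,r_*)$ the **silent Cooperator**.

**Theorem 1.** *Assume (1), and let $\Pi_N$ be the stationary law of the substitution chain.*

*(a) If $\rho>\rho_c$, then $\Pi_N(\text{Cooperators})=O(1/N)$.*

*(b) If $\rho<\rho_c$, then for every neighborhood $\mathcal U$ of $Q$ there is $c>0$ such that $\Pi_N(\mathcal U)\ge1-e^{-cN}$ for large $N$. From any trait, the mean number of steps to reach $\mathcal U$ is $O(N^6)$. Started at $Q$, the chain stays in $\mathcal U$ for $e^{cN}$ steps with probability at least $1-e^{-cN}$.*

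The threshold does not depend on the intensity of selection. It behaves like $\sigma^2$ as $\sigma\to0$, so cheap honest signals make lasting cooperation harder to obtain.

The parameters of Fig. 1 in [1] are $T=10$, $R=6$, $S=-4$, $\sigma=1$, $f=2$. They satisfy (1) after rescaling. Then $r_c\approx0.207$ is the root of $9r^3-18r^2+13r-2=0$, and $\rho_c\approx0.204$ in the original units.

The second theorem keeps the mutation rate fixed as $N$ grows, so that many traits are present at once. It does not need (1). Set

$$d(C(u,r))=(1-u)+r+k(r),\qquad d(D(u,r))=1,\qquad \bar d=\int d(\theta)\,p(d\theta).$$

A small $\bar d$ means that almost all agents are nearly silent Cooperators with accurate recognition. Their mean payoff is then $1-O(\bar d)$.

**Theorem 2.** *Fix any $T>1$, $S<0$, $\sigma>0$, $\kappa\ge0$ and $\omega>0$. For every $\varepsilon>0$ there are $c,\rho_0,\mu_0>0$ with the following property. If $0<\rho\le\rho_0$ and $0<\mu\le\mu_0$, then for all sufficiently large $N$ the stationary probability of $\{\bar d\ge\varepsilon\}$ in the Moran process is at most $e^{-cN}$.*

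In the proofs, $c$ and $K$ denote positive constants that are independent of $N$ and may change from line to line.

## 2. Rare mutations

Throughout this section we assume (1).

### 2.1. Fixation of a single mutant

For a resident $\theta$ and a mutant $\theta'$ put

$$\Delta_0=a(\theta',\theta)-a(\theta,\theta),\qquad \Delta_1=a(\theta',\theta')-a(\theta,\theta').$$

At frequency $z$ the mutant's advantage is $\Delta(z)=(1-z)\Delta_0+z\Delta_1$. Its average over $[0,z]$ is $J_z=\Delta(z/2)$. The absorption formula for a birth–death chain gives

$$\frac1{\varphi}=\sum_{n=0}^{N-1}\exp\Big(-\omega\sum_{j=1}^n\Delta(j/N)\Big)=\sum_{n=0}^{N-1}\exp\big(-\omega nJ_{(n+1)/N}\big). \tag{3}$$

We say that $\theta'$ **improves** on $\theta$, and write $\theta\prec\theta'$, if $\Delta_0>0$ and $J_1>0$. This is an open condition on the pair. Formula (3) gives three bounds:

- **(F1)** If $\theta\prec\theta'$, then $\varphi\ge1-e^{-\omega\min(\Delta_0,J_1)}$.
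- **(F2)** If $\Delta(z)\ge-K/N$ for all $z$, then $\varphi\ge c/N$.
- **(F3)** For every $n<N$, $\varphi\le\exp(\omega nJ_{(n+1)/N})$.

The probability of a match between two Cooperators is symmetric. Therefore, for two Cooperators,

$$J_1=\Phi(\theta')-\Phi(\theta),\qquad \Phi(u,r)=\tfrac12(1-ru)^2-\sigma(1-u)-k(r).$$

Moreover, the gradient of $\Delta_0$ in $\theta'$ at $\theta'=\theta$ equals $\nabla\Phi(\theta)$. So any admissible direction in which $\Phi$ has positive derivative contains an improving mutant.

### 2.2. Societies that can be invaded

**Lemma 1.** *Suppose $\rho=r^2(1-r)$, and put $r^\circ=r-r^2/2$. Then $k(r^\circ)<1/4$, so $r^\circ$ is admissible. Against the resident $C(1,r)$:*

*(i) the mutant $C(0,r^\circ)$ has $\Delta_0=\Delta_1=h(r)-\sigma$;*

*(ii) the mutant $D(u',r')$ has $\Delta_0=u'(Tr-\kappa)-k(r')-(1-r)^3$, and $D(1,1)$ has $\Delta_1-\Delta_0=(1-r)^2-r$.*

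*Proof.* We have

$$k(r)=r(1-r)^2,\qquad k(r^\circ)-k(r)=\frac{r^2(1-r)}{2-r}.$$

Hence $k(r^\circ)<r(1-r)\le1/4$, and the resident earns $(1-r)^2-k(r)=(1-r)^3$.

In (i), the identity $(1-r)^2=1-2r^\circ$ shows that both differences equal $r^\circ-k(r^\circ)+k(r)-\sigma$. This is $h(r)-\sigma$.

In (ii), the formula for $\Delta_0$ is immediate. For $D(1,1)$ we have $\Delta_1=-\kappa+(T-1)r+k(r)$, which gives the stated difference. ∎

**Lemma 2.** *If no mutant improves on $C(u,r)$, then $u=1$, $\rho=r^2(1-r)$ and $r\le r_c$.*

*Proof.* Suppose first that $r=1$, and put $v=1-u$. For the mutant $D(1,1)$,

$$\Delta_0=T-\kappa-(v^2-\sigma v),\qquad 2J_1=2(T-\kappa)-1-(v^2-2\sigma v).$$

Both quadratics in $v$ are largest on $[0,1]$ at $v=1$. Thus $\Delta_0$ and $J_1$ are at least $T-\kappa-1+\sigma>0$, and the mutant improves. Hence $r<1$.

Next, $\partial_r\Phi=\rho/r^2-u(1-ru)$ is positive at $r=r_0$, since $\rho/r_0^2\ge4$. So $r$ is interior, and

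$$\rho/r^2=u(1-ru). \tag{4}$$

In particular $u>0$.

Suppose $u<1$, so that also $\partial_u\Phi=0$. The mutant $C(0,r)$ has $\Delta_0=0$, because $\Delta_0$ is affine in $u'$ with slope $\partial_u\Phi$. It has $J_1>0$, because $\Phi$ is strictly convex in $u$. At this mutant, (4) gives

$$\partial_{r'}\Delta_0=\rho/r^2-u=-ru^2<0.$$

Lowering $r'$ slightly therefore gives an improving mutant. Hence $u=1$, and (4) becomes $\rho=r^2(1-r)$.

Lemma 1(i) now forces $h(r)\le\sigma$. Thus $r<3/8$, and so $(1-r)^2>r$. Lemma 1(ii) then forces $Tr-\kappa\le(1-r)^3$. Together these inequalities give $r\le r_c$. ∎

**Lemma 3.** *Let $O$ be an open set of traits. Suppose that every Cooperator outside $O$ has an improving mutant which is a Cooperator or lies in $O$. Then there are $n_0$, $c>0$ and a compact $O'\subset O$, independent of $N$, such that from any Cooperator the chain visits $O'$ within $n_0$ steps with probability at least $c$.*

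*Proof.* The traits joined to $O$ by a finite, possibly empty, sequence of improvements form an open set. The Cooperators outside it form a compact set. If this compact set is nonempty, choose a member maximizing $\Phi$. Its improving mutant lies in $O$ or is a Cooperator with larger $\Phi$. In either case it is joined to $O$, a contradiction.

For each Cooperator, choose such a sequence. Choose neighborhoods of its members on which the improvements hold with a uniform margin, the last having its closure in $O$. These neighborhoods have positive $\nu$-measure. Apply (F1) and take a finite subcover of the Cooperators. ∎

### 2.3. Costly recognition: proof of Theorem 1(a)

Let $\rho>\rho_c$. By Lemma 2, every Cooperator has an improving mutant. An improving Defector can be perturbed to have $\ell>0$. Apply Lemma 3 with $O=\{\text{Defectors with }\ell>0\}$. For some $\ell_0>0$, stationarity gives

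$$\Pi_N(\text{Cooperators})\le K\,\Pi_N(E),\qquad E=\{\text{Defectors with }\ell\ge\ell_0\}. \tag{5}$$

Let $H$ be the set of Defectors with $\ell\le1/N$. Put $m=2$ if $\kappa>0$, and $m=1$ if $\kappa=0$. Then $\nu(H)\ge cN^{-m}$, and $\nu(\ell\le t)\le Kt^m$ for all $t>0$. By (F1), the chain steps from any point of $E$ into $H$ with probability at least $cN^{-m}$.

Now take a resident in $H$ and a mutant of cost $\ell'$. A Defector mutant has $\Delta(z)\le1/N-\ell'$. A Cooperator mutant has

$$\Delta(z)\le z(1-r'u')^2-\ell'+1/N,$$

where

$$(1-r'u')^2\le(1-r')+(1-u')\le K\ell'.$$

So there is a fixed $z_0\in(0,1)$ such that every mutant has $\Delta(z)\le1/N-\ell'/2$ for $z\le z_0$. Keeping only the terms with $z_0N/2\le n\le z_0N$ in (3), we get

$$\varphi\le KN^{-1}e^{-cN\ell'}.$$

Integration against $\nu$ shows that the chain leaves $H$ with probability at most $KN^{-1-m}$ per step.

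The stationary flows into and out of $H$ are equal. Hence $cN^{-m}\Pi_N(E)\le KN^{-1-m}$, and (5) completes the proof. ∎

### 2.4. Cheap recognition: proof of Theorem 1(b)

Let $\rho<\rho_c$, and write $r^\circ=r_*-r_*^2/2$.

**Step 1: every mutant of $Q$ faces a barrier.** Choose $z=r_*^2/(2-r_*)^2$, so that $1-z=\rho/(r^\circ)^2$. Since $J_z=(1-z)\Delta_0+zJ_1$, a mutant $C(u',r')$ has

$$J_z=(1-z)(1-r')(1-r_*u')+\tfrac z2(1-r'u')^2-\sigma(1-u')-k(r')+\text{const}.$$

This is convex in $u'$, so it suffices to examine two edges.

- On $u'=0$ it is concave in $r'$ and stationary at $r^\circ$. By Lemma 1(i), its maximum is $h(r_*)-\sigma<0$.
- On $u'=1$ it vanishes at $r_*$ together with its derivative in $r'$. The second derivative is $z-2\rho/r'^3\le z-2\rho$, which is negative because $r_*<3/8$.

Thus $J_z<0$ for every Cooperator other than $Q$. Every Defector has $\Delta_0<0$ by Lemma 1(ii), and hence $J_{z'}<0$ for small $z'>0$.

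Let $F$ be a compact set not containing $Q$. Continuity and (F3) now give, for large $N$,

$$\varphi(\theta,\theta')\le e^{-cN}\quad\text{for all }\theta'\in F\text{ and all }\theta\text{ close enough to }Q. \tag{6}$$

**Step 2: $Q$ improves on its neighbors.** Take $Q$ as the mutant and $C(u,r)$ as the resident. For $u=1$,

$$\Delta_0=\frac{(r-r_*)^2(1-r-r_*)}{r},\qquad \partial_r\Phi=\frac{\rho-r^2(1-r)}{r^2}.$$

So $\Delta_0$ and $J_1$ are positive for $r\ne r_*$ near $r_*$. At $Q$, the derivative of each with respect to the resident's $u$ is

$$r_*(1-r_*)-\sigma<h(r_*)-\sigma<0.$$

Consequently there is a closed neighborhood $U\subset\mathcal U$ of $Q$, consisting of Cooperators, such that $\theta\prec Q$ for all $\theta\in U\setminus\{Q\}$.

**Step 3: escape takes exponentially long.** The sets

$$U_\eta=\{\theta\in U:\Phi(\theta)>\Phi(Q)-\eta\}$$

shrink to $Q$ as $\eta\to0$. Fix $\eta$ so small that $U_\eta$ is open and (6) covers all jumps from $U_\eta$ to the complement of $U$.

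Start in $U_{\eta/2}$. If the chain leaves $U_\eta$ before returning to $U_{\eta/2}$, then one of three events occurs in its first $n$ steps.

1. It jumps from $U_\eta$ out of $U$. This has probability at most $ne^{-cN}$.
2. It spends all $n$ steps in $U_\eta\setminus U_{\eta/2}$. By Step 2, compactness and (F1), every point of $U\setminus U_{\eta/2}$ leads into $U_{\eta/2}$ in one step with probability at least $c$. So this has probability at most $(1-c)^{n-1}$.
3. It reaches $U\setminus U_\eta$ without leaving $U$.

To bound the third event, use (F3) in the form $\varphi\le e^{\omega(N-1)(\Phi(\theta')-\Phi(\theta))}$. It shows that $2^{-j}e^{-\omega(N-1)\Phi(\theta_j)}$, set to zero once the chain leaves $U$, is a supermartingale. The third event therefore has probability at most $2^ne^{-\omega(N-1)\eta/2}$.

Take $n=\lfloor\omega\eta N/4\rfloor$. All three bounds are then exponentially small. By summing over returns, the chain started in $U_{\eta/2}$ leaves $U_\eta$ within $t$ steps with probability at most $te^{-cN}$.

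**Step 4: entry takes polynomially long.** By Lemma 2, every Cooperator other than $Q$ has an improving mutant. Lemma 3 thus leads from any Cooperator to $U_{\eta/2}$ or to a Defector, in boundedly many steps and with probability at least $c$.

From any Defector, follow the route

$$D(0,1)\ \to\ C(1,1)\ \to\ C(0,r^\circ)\ \to\ Q.$$

In the first two substitutions we require the mutant to lie within $1/N$ of $D(0,1)$ and of $C(1,1)$, respectively. Each of these sets has measure at least $cN^{-2}$. The first mutant has cost $O(1/N)$, and in the second substitution all four payoffs are $O(1/N)$. So (F2) applies to both, and each has probability at least $cN^{-3}$.

The last two substitutions are improvements. Against $C(1,1)$, the mutant $C(0,r^\circ)$ has

$$\Delta_0=1-r^\circ-\sigma-k(r^\circ)\ >\ J_1=\tfrac12-\sigma-k(r^\circ)>0.$$

Against $C(0,r^\circ)$, the mutant $Q$ has $\Delta_0=\Delta_1=\sigma-h(r_*)>0$. These inequalities persist in fixed neighborhoods.

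Hence from any trait the chain reaches $U_{\eta/2}$ in boundedly many steps with probability at least $cN^{-6}$. This gives the mean entry time. It also shows that the chain fails to enter within $N^7$ steps with probability at most $e^{-cN}$.

By Step 3, the chain is therefore in $\mathcal U$ at step $N^7$ except with exponentially small probability, whatever its initial law. Taking that law to be $\Pi_N$ finishes the proof. ∎

The route in Step 4 passes through Cooperators who match neither with each other nor with undisguised Defectors. Neutral stepping stones of this kind are studied in [14], and non-participants open a similar exit from defection in [15].

## 3. Recurrent mutations

We now prove Theorem 2 by comparing the difficulty of leaving a set with the difficulty of entering it, in the manner of Freidlin–Wentzell theory and of Ellison [16]. In this section $c$ and $K$ are also independent of $\rho$ and $\mu$. This is possible because $k\le1$, so the rates $w$ lie between fixed positive bounds $w_-$ and $w_+$.

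Let $x$ be the fraction of Cooperators. Let $\bar u$, $\bar r$ and $\overline{ur}$ be the integrals of $u$, $r$ and $ur$ against $p$ over the Cooperators. Let $y$ be the integral of $u$ over the Defectors. With $b=x-\bar r\ge0$, the payoffs satisfy

$$
\begin{aligned}
\pi(C(u,r))&=b-(\sigma-\bar r)(1-u)-(\bar u-u\,\overline{ur}+|S|y)\,r-k(r),\\
\pi(D(u,r))&\le T\bar r.
\end{aligned}\tag{7}
$$

The bracket multiplying $r$ is nonnegative and bounded.

We use two sets of vigilant Cooperators, one signaling and one silent:

$$A_\xi=\{C(u,r):u\le\xi,\ \xi\le r\le2\xi\},\qquad B_\xi=\{C(u,r):u\ge1-\xi,\ \xi\le r\le2\xi\}.$$

If $\rho\le\xi^2$, then $k\le\xi$ on both sets, $\nu(A_\xi)=\nu(B_\xi)\ge\xi^2/2$, and $d\le4\xi$ on $B_\xi$.

### 3.1. Lifetime of the silent society

**Lemma 4.** *For every small $\varepsilon>0$ there are $\varepsilon_0\in(0,\varepsilon)$ and $c_*>0$ such that the following holds for all small enough $\rho$ and $\mu$, and then for large $N$. Starting from $\bar d<\varepsilon_0$, the probability of reaching $\bar d\ge\varepsilon$ by time $t$ is at most $KNte^{-c_*N}$.*

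*Proof.* We work in the region $\bar d\le2\varepsilon$. There $\bar r\le2\varepsilon$, while $b$ and $\bar u-\overline{ur}$ are at least $1-2\varepsilon$. For small $\varepsilon$, (7) gives

$$b-Kd(\theta)\le\pi(\theta)\le b-c\,d(\theta)\quad\text{for every trait }\theta. \tag{8}$$

*An approximate potential.* Define

$$W=\tfrac12(1-x^2)+\bar r\,\bar u-\tfrac12\overline{ur}^{\,2}+|S|\,\bar r\,y+\int\ell\,dp.$$

Since $\overline{ur}\le\bar r$ and $\bar u\ge1-2\varepsilon$, we have $c\bar d\le W\le K\bar d$. We can therefore fix $\varepsilon_0<\varepsilon/2$ and $\zeta>0$ such that $W\le\zeta$ when $\bar d\le2\varepsilon_0$, and $W\ge3\zeta$ when $\varepsilon\le\bar d\le2\varepsilon$.

Replacing one agent's trait $\theta$ by $\theta'$ changes $NW$ by $\tilde\pi(\theta)-\tilde\pi(\theta')+O(1/N)$. Here $\tilde\pi=\pi$ for Cooperators, and $\tilde\pi=Su\bar r-\ell\le0$ for Defectors. We claim that

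$$\operatorname{Cov}_p(w,\tilde\pi)\ge c\operatorname{Var}_p(\tilde\pi). \tag{9}$$

Write the covariance and the variance as half the averages, over pairs of agents, of $(w-w')(\tilde\pi-\tilde\pi')$ and $(\tilde\pi-\tilde\pi')^2$. For two Cooperators, the first expression is at least $\omega w_-$ times the second.

Pairs containing a Defector contribute at most $K(1-x)$ to the variance. Defectors have $\pi\le1/4$ and $\tilde\pi\le0$. By (8) and Markov's inequality, all but a fraction $K\varepsilon$ of the agents are Cooperators with $\pi\ge1/2$. So the pairs containing a Defector contribute at least $(1-x)(c-K\varepsilon)$ to the covariance. This proves (9) for small $\varepsilon$.

*A restoring force.* Let $G=B_{\xi_1}$ and $g=p(G)$, and assume $\rho\le\xi_1^2$. By (8), the mean of $w$ is at most $e^{\omega b}-c\bar d$, while $w\ge e^{\omega b}-K\xi_1$ on $G$. Fix $\xi_1$ small compared with $\varepsilon_0$. Then for some $c_1>0$,

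$$\operatorname{Cov}_p(w,\mathbf 1_G)\ge c_1g\quad\text{whenever }\bar d\ge\varepsilon_0. \tag{10}$$

*A supermartingale.* For small $\alpha,\gamma>0$ put

$$V=N\big[\gamma W-\alpha\mu\log(g+\mu)\big],\qquad q=\frac{\alpha\mu}{g+\mu}\le\alpha.$$

For fixed $\mu$, the replacement $\theta\to\theta'$ changes $V$ by

$$-\gamma\big(\tilde\pi(\theta')-\tilde\pi(\theta)\big)-q\big(\mathbf 1_G(\theta')-\mathbf 1_G(\theta)\big)+O(1/N).$$

It occurs at rate $Np(d\theta)\,[w(\theta')p(d\theta')+\mu\nu(d\theta')]$.

Let $\mathcal L$ be the generator. Using $e^s-1\le s+s^2$ for $|s|\le1$, we obtain

$$
\begin{aligned}
\frac{\mathcal Le^V}{Ne^V}\le{}&-\gamma\operatorname{Cov}_p(w,\tilde\pi)+K\gamma^2\operatorname{Var}_p(\tilde\pi)-q\operatorname{Cov}_p(w,\mathbf 1_G)+Kq^2g\\
&+\mu\big[K\gamma-q(\nu(G)-g)+2q^2(\nu(G)+g)\big]+O(1/N).
\end{aligned}
$$

For small $\gamma$ the first two terms have a nonpositive sum, by (9). For small $\alpha$ and $\mu$, (10) bounds the sum of the terms containing $q$ by

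$$-c_2q(g+\mu)=-c_2\alpha\mu,\qquad c_2=\tfrac12\min(c_1,\xi_1^2/2).$$

Fix $\alpha$, and then fix $\gamma$ so that $K\gamma<c_2\alpha/2$. Neither choice depends on $\mu$ or $\rho$. For large $N$, $e^V$ is then a supermartingale while $\varepsilon_0\le\bar d<\varepsilon$.

A jump changes $\bar d$ by at most $3/N$. An excursion into this region thus starts with $W\le\zeta$, and it has $W\ge3\zeta$ if it reaches $\bar d\ge\varepsilon$. By optional stopping, it does so with probability at most

$$\exp\big(-2\gamma\zeta N+\alpha\mu N\log(1+1/\mu)\big)\le e^{-\gamma\zeta N}$$

for small $\mu$. The mean number of excursions begun by time $t$ is at most the mean number of jumps, which is at most $KNt$. Take $c_*=\gamma\zeta$. ∎

### 3.2. Emergence from an arbitrary society

**Lemma 5.** *Let $\delta>0$ be small, $\xi=\delta^3$ and $\rho\le\xi^2$. For all $\mu$ below a bound depending on $\delta$, there is a time $t_*$ independent of $N$ with the following property. From any configuration, the process reaches $p(B_\xi)\ge1-\delta$ by time $t_*$ with probability at least*

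$$\exp\big(-KN\delta\log(1/\delta)\big)$$

*for large $N$. The constant $K$ does not depend on $\delta$.*

*Proof.* We change the jump rates so that the target is reached with high probability, and then estimate the price of the change.

Replacing a rate $\lambda$ by $\lambda'$ produces relative entropy at rate $\lambda'\log(\lambda'/\lambda)-\lambda'+\lambda$. Suppose the changed process has total relative entropy $\mathcal H$ and gives an event probability at least $1/2$. The standard entropy inequality then shows that the original process gives it probability at least $e^{-2(\mathcal H+\log2)}$.

We first compute with drifts, and justify this at the end. Write $\Lambda=\log(1/\delta)$.

*Stage 1: seeding.* Initially no agent is marked. Suppress all mutations except those taking an unmarked agent into $A_\xi$ or $B_\xi$. Mark these mutants and their descendants by $A$ or $B$, and let marked agents reproduce at rate $2w_+$.

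The marked fractions $m_A$ and $m_B$ start at zero and obey the same linear equation, so they remain equal. Their sum $m$ satisfies

$$\dot m\ge(1-m)(w_+m+\mu\xi^2).$$

End the stage when $m$ reaches $2\delta$. This takes time at most $t_1=K\log(1/(\mu\xi^2))$, and during it $\int m\,dt\le K\delta$.

*Stage 2: takeover.* Suppress all mutations. Unmarked Cooperators now reproduce at rate $(1-\delta)w$, agents marked $B$ at rate $(1+\delta^2)w$, and all others at rate $w$. Time is counted from the start of this stage.

Put $b'=x-\sigma$. By (7), every Cooperator has

$$\pi(C(u,r))\le(1-u)b'+ub.$$

Agents marked $A$ earn at least $b'-K\xi$, and agents marked $B$ earn at least $b-K\xi$. Consider

$$Z=\int_{\text{unmarked Cooperators}}m_A^{-(1-u)}\,m_B^{-u}\,dp.$$

All agents have the same death rate, and it cancels in the drift of $Z$. Convexity of the exponential therefore gives

$$\dot Z\le(-\delta w_-+K\xi)Z\le-c\delta Z.$$

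Initially $Z\le1/\delta$. The fraction $m_0$ of unmarked Cooperators is at most $Z$, so

$$m_0(t)\le\min(1,\delta^{-1}e^{-c\delta t}),\qquad \int m_0\,dt\le K\Lambda/\delta.$$

By (7), no agent earns more than $b+T\bar r$. Also $\bar r\le2\xi+m_0$. Hence

$$\frac d{dt}\log\frac{m_B}{1-m_B}\ge\delta^2w_--K(\xi+m_0)\ge c\delta^2-Km_0.$$

It follows that $m_B$ passes $1-\delta$ before time $t_2=K\Lambda/\delta^3$. We stop there, and put $t_*=t_1+t_2+1$.

*The price.* The relative entropy divided by $N$ is at most

$$K\delta+K\delta^2\!\int m_0\,dt+K\delta^4t_2+\mu t_*.$$

The four terms come from seeding, slowing the unmarked Cooperators, speeding up $B$, and suppressing mutations. Since $\mu t_*\to0$ as $\mu\to0$, their sum is at most $K\delta\Lambda$ for small $\mu$.

*Finite $N$.* The horizon $t_*$ does not depend on $N$. Because the rates are bounded, $m_A$ and $m_B$ stay bounded away from zero in Stage 2 with probability tending to one. All the quantities used above then have jumps of size $O(1/N)$, occurring at total rate $O(N)$. Their drifts differ from those computed by $O(1/N)$, and their martingale parts have variance $O(1/N)$.

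By the inequalities of Doob and Gronwall, the estimates hold up to errors that vanish in probability, uniformly in the initial configuration. The entropy rate never exceeds $KN$, so the exceptional event adds only $o(N)$ to $\mathcal H$. The entropy inequality completes the proof. ∎

**Proof of Theorem 2.** We may assume that $\varepsilon$ is small. Take $\varepsilon_0$ and $c_*$ from Lemma 4. Choose $\delta$ in Lemma 5 so that

$$4\delta^3+3\delta<\varepsilon_0,\qquad K\delta\log(1/\delta)<c_*/4.$$

Then choose $\rho_0$ and $\mu_0$ small enough for both lemmas.

In each interval of length $t_*$, the process visits $\{\bar d<\varepsilon_0\}$ with conditional probability at least $e^{-c_*N/4}$. At time $t=t_*\lceil e^{c_*N/2}\rceil$ we therefore have, for any initial law,

$$\Pr(\bar d_t\ge\varepsilon)\le\exp(-e^{c_*N/4})+KNte^{-c_*N}\le e^{-c_*N/3}$$

for large $N$. Take the initial law to be stationary. ∎

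### 3.3. Stable vs. metastable states: the scope of the results

The collapse described in [1] appears here as a sequence of improvements. Among signaling Cooperators recognition is useless, so it decays and camouflaged Defectors invade. Silent Cooperators break this sequence. They need recognition in every encounter with one another, so selection maintains it even when no Defectors are present. Below the threshold it is the Defector society that is transient.

The value $\rho_c\approx0.204$ lies between $\rho=0.2$, where Cooperators persisted in [1], and $\rho=0.3$, where they collapsed. This agreement is only suggestive. Those runs used another breeding rule and frequent mutations, and the first produced a mixed society. Our value also assumes the parameters of Fig. 1 in [1].

Several questions remain open. We have not treated the "must match" model or the case $\rho=\rho_c$. The exact threshold is proved for the substitution chain, in which mutations become rare before $N$ becomes large. At a fixed mutation rate, Theorem 2 gives a sufficient condition only, and the waiting time for cooperation may be long.

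Finally, both theorems use the rule of [1] that a Cooperator always acts on its appraisal. A Cooperator able to accept everyone without looking would invade $Q$. The results thus apply to societies in which the faculty needed to find a good partner is also the one that exposes a bad one.
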